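# Universal Vassiliev invariants of every degree for virtual knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henrich constructed a universal Vassiliev invariant of degree one for virtual knots. We construct a universal rational invariant in every degree, and prove that its target is presented by flat singular virtual knots subject only to one-term and four-term relations. We prove the virtual analogue of Kontsevich's theorem in degrees at most three, and in every degree on the classical and "rigid" summands of the diagram space. We also show that every Vassiliev invariant of classical knots, with any coefficients, extends to virtual knots with the same degree.

## 1. Previous results

Vassiliev invariants are meant in Kauffman's sense [Kau], as in [H]. The more restrictive theory of Goussarov, Polyak and Viro [GPV] is not considered here.

Henrich [H] proved that her gluing invariant $\mathbf G$ is universal in degree one. Her theorem was carried over to long and framed virtual knots by Petit [P], and to virtual knotoids in [VK], again in degree one. In higher degrees, particular families of invariants are known [Kau, CM, CD, MK]. To my knowledge, no universal invariant of virtual knots has been determined beyond degree one.

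For classical knots, actuality tables and their consistency conditions are due to Vassiliev, Birman–Lin [BL] and Stanford [St], and Kontsevich [Kon] proved that all rational weight systems integrate. Andersen, Mattes and Reshetikhin [AMR] and Lieberum [Lie] proved Kontsevich's theorem over a fixed surface with boundary. The preprint [AM] concerns a fixed closed surface and is not used here.

Results over a fixed surface do not give invariants of virtual knots, which must also be unchanged by mapping classes and stabilization. We deal with both by an inclusion–exclusion formula over covering spaces. Deleting crossings by passing to a cover goes back to Turaev [T], and Manturov [Man] used crossing deletion to project virtual knots to classical ones. The new feature of our projection is that it preserves the Vassiliev filtration.

## 2. Definitions and results

Surfaces are connected and oriented. Their diffeomorphisms and embeddings preserve orientation. We write $\Sigma_h$ for the closed surface of genus $h$.

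An *$m$-singular knot* over a surface $S$ is an immersed oriented circle in $S\times\mathbb R$ whose only singularities are $m$ double points with independent tangents. An *isotopy* is a deformation through such curves. A *homotopy* also allows crossing changes, and amounts to a homotopy of the map from the underlying graph to $S$.

A *diagram* is a generic projection with its crossing information and a regular neighbourhood, up to diffeomorphism. Its genus is that of the neighbourhood. "Crossing" always means an ordinary crossing, not a double point.

Let $\mathcal K_m^h$ be the set of $m$-singular diagrams of genus at most $h$, modulo the equivalence generated by "can be drawn on $\Sigma_h$ so as to present isotopic knots". Define $\mathcal H_m^h$ in the same way using homotopy. By the usual surface description of virtual knots [CKS], the direct limits $\mathcal K_m$ and $\mathcal H_m$ are the sets of singular virtual knots and of flat singular virtual knots with $m$ double points. The set $\mathcal K^0_m$ consists of the classical singular knots. Write $\bar K\in\mathcal H_m$ for the flat class of $K$.

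For a double point $x$, put $\partial_xK=K_+-K_-$. Resolving all double points in this way gives $\operatorname{res}K\in\mathbb Z\mathcal K_0$. Let $\mathcal F_m\subset\mathbb Q\mathcal K_0$ be the span of $\operatorname{res}\mathcal K_m$. An invariant $V$ has derivatives $V^{(m)}=V\circ\operatorname{res}$ on $\mathcal K_m$, and has degree at most $n$ if $V^{(n+1)}=0$.

There are two kinds of *configuration*, each giving a *relator* in $\mathbb Z\mathcal K_m$.

* **(1T)** The configuration is an $(m-1)$-singular knot with a marked ordinary point. The relator is this knot with a small singular kink inserted at the point.
* **(4T)** The configuration is a curve with $m-2$ double points and a triple point whose branches $a,b,t$ form a positive frame. Push $t$ so that it meets $a$ just after or just before the triple point, obtaining $K_a^+$ and $K_a^-$. Define $K_b^\pm$ likewise. The relator is $K_a^+-K_a^-+K_b^+-K_b^-$.

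As in the classical theory, $\operatorname{res}$ kills relators. Two configurations are *homotopic* if they are related by isotopies, crossing changes, and changes of the surface away from the projection. Put
$$\mathcal A_m=\mathbb Q\mathcal H_m/(\text{flat images of relators}).$$
Resolution induces a surjection $\mathcal A_m\to\mathcal F_m/\mathcal F_{m+1}$.

### The universal invariant

Fix $n$. Choose a representative $r(\alpha)\in\mathcal K_m$ of each $\alpha\in\mathcal H_m$ with $m\le n$, and put $T_n=\bigoplus_{m\le n}\mathbb Q\mathcal H_m$.

Define $e:\mathcal K_m\to T_n$ by descending induction, starting with $e=0$ on $\mathcal K_{n+1}$. Given $K\in\mathcal K_m$, choose a homotopy from $r(\bar K)$ to $K$. Its crossing changes pass through knots $K_i\in\mathcal K_{m+1}$. Put $\varepsilon_i=1$ if the $i$th change is from negative to positive, and $\varepsilon_i=-1$ otherwise. Set
$$e(K)=\bar K+\sum_i\varepsilon_i\,e(K_i).\tag{1}$$

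For each $m\le n$, choose one configuration in each homotopy class. Let $R_n\subset T_n$ be spanned by the elements $e(\rho)$, where $\rho$ runs over the corresponding relators. For a virtual knot $K$, define
$$\mathbf G_n(K)=e(K)\bmod R_n .$$

**Theorem 1.** *For every $n$, neither $R_n$ nor $\mathbf G_n$ depends on the chosen homotopies or configurations, and $\mathbf G_n$ induces an isomorphism*
$$\mathbb Q\mathcal K_0/\mathcal F_{n+1}\ \cong\ T_n/R_n .$$
*Every rational invariant $V$ of degree at most $n$ satisfies $V=V^*\circ\mathbf G_n$, where $V^*(\alpha)=V^{(m)}(r(\alpha))$ for $\alpha\in\mathcal H_m$. Conversely, every linear form on $T_n$ that kills $R_n$ equals $V^*$ for exactly one such $V$.*

For $n=1$ the identity $V=V^*\circ\mathbf G_1$ is Henrich's recovery formula. The substance of the theorem is that in no degree do stabilizations, mapping classes or loops of curves impose further relations.

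### The graded form

A flat class has a representative of minimal genus $h$, unique up to homotopy and diffeomorphism (§7). Let $L\le\pi_1\Sigma_h$ be the image of the fundamental group of its underlying graph. The *type* of the class is $(\Sigma_h,L)$, up to conjugacy and diffeomorphism. We show in §7 that $\mathcal A_n=\bigoplus_\tau\mathcal A_n(\tau)$, summed over types.

A type is *classical* if $h=0$. It is *rigid* if $L$ has infinite index and its conjugacy class has finite stabilizer in the mapping class group. For example, for $h\ge2$, an infinite-index $L$ is rigid if the boundary geodesics of its convex core fill $\Sigma_h$. Let $\mathcal A_n'$ be the sum of the classical and rigid summands.

**Theorem 2.**

*(a) For $n\le3$ there is an invariant $Z_n:\mathcal K_0\to\mathcal A_n$ with $Z_n^{(n)}(K)=\bar K$. Hence $\mathcal A_n\cong\mathcal F_n/\mathcal F_{n+1}$ for $n\le3$, and*
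$$(Z_0,Z_1,Z_2,Z_3):\ \mathbb Q\mathcal K_0/\mathcal F_4\ \xrightarrow{\ \cong\ }\ \mathcal A_0\oplus\mathcal A_1\oplus\mathcal A_2\oplus\mathcal A_3 .$$
*The invariant $Z_1$ is the image of $\frac12\mathbf G$.*

*(b) For every $n$ there is an invariant $Z'_n:\mathcal K_0\to\mathcal A'_n$ whose $n$th derivative at $K$ is the $\mathcal A_n'$-component of $\bar K$. Hence every rational weight system supported on classical and rigid types integrates.*

I do not prove that weight systems of the remaining types integrate when $n\ge4$. Theorem 1 has no such restriction.

**Theorem 3.** *There is a linear retraction $\Pi_0:\mathbb Z\mathcal K_0\to\mathbb Z\mathcal K_0^0$ that preserves the integral Vassiliev filtrations. Hence every Vassiliev invariant of classical knots, with values in any abelian group, extends to a Vassiliev invariant of virtual knots of the same degree.*

In particular, on classical knots $\mathbf G_n$ is exactly as strong as all rational classical invariants of degree at most $n$. Henrich's $\mathbf G$ vanishes on every classical knot.

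## 3. A projection defined by covering spaces

In this section $\Sigma$ is either $\Sigma_h$ with $h\ge1$, or a noncompact complete hyperbolic surface of finite type without cusps. Let $\pi$ be the deck group of its universal cover $\tilde\Sigma$. For $H\le\pi$ put $S_H=H\backslash\tilde\Sigma$.

An *essential subsurface* is a compact, connected, $\pi_1$-injective subsurface with nonempty boundary. Discs and annuli are allowed. A subgroup $H\ne\pi$ is *geometric* if it is the stabilizer of a component of the preimage of an essential subsurface $N$. We use two standard facts (see [E; FM, Chapter 1]).

* **(S1)** For such $H$ there is an embedding $j_H:S_H\to\Sigma$ with image $\operatorname{int}N$ that is homotopic to the covering map. If $\Sigma=\Sigma_h$, then $N$ has genus less than $h$.
* **(S2)** Homotopic $\pi_1$-injective embeddings in $\Sigma$ of a compact surface with boundary are ambient isotopic.

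For (S1), $N$ lifts to a compact core of $S_H$, and a genus $h$ subsurface of $\Sigma_h$ has only discs in its complement. For discs and annuli, (S2) follows from the corresponding statement for points and simple closed curves. In the other cases both images straighten to the same geodesically bounded subsurface, and a self-diffeomorphism homotopic to the identity is isotopic to it.

**Lemma 4.** *The intersection $H$ of two geometric subgroups $H_1,H_2$ is geometric.*

*Proof.* On the torus the geometric subgroups are the proper direct summands of $\mathbb Z^2$. So assume that $\Sigma$ is hyperbolic and $H\ne1$.

There is an open convex $H_i$-invariant set $U_i\subset\tilde\Sigma$ with $gU_i\cap U_i=\emptyset$ for $g\notin H_i$. It is a lift either of a thin collar of a simple closed geodesic or of an open subsurface bounded by closed geodesics. The axis of every nontrivial element of $H$ lies in $\bar U_1\cap\bar U_2$.

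If $H$ is not cyclic, it has two distinct axes, so $U_1\cap U_2\neq\emptyset$ by convexity. Then $H\backslash(U_1\cap U_2)$ is a component of the intersection of two geodesically bounded subsurfaces. A compact core of it is essential and has group $H$.

Suppose that $H$ is cyclic with axis $A$. Each $U_i$ contains a one-sided neighbourhood of $A$. So if $gA$ meets $A$, then $gU_i$ meets $U_i$ for both $i$, and $g\in H$. Thus $A$ covers a simple closed geodesic with group $H$. ∎

### Lifting knots

Let $K$ be a singular knot over $\Sigma$, parametrized by $\mathbb R/\mathbb Z$, with diagram $D$ and crossing set $X$. Choose a lift $\tilde D:\mathbb R\to\tilde\Sigma$, so that $\tilde D(s+1)=\gamma\tilde D(s)$ for some $\gamma\in\pi$. A crossing or double point $x$ with parameters $s,s'$ determines $g_x\in\pi$ by $\tilde D(s')=g_x\tilde D(s)$. This element is well defined up to inversion and multiplication on either side by powers of $\gamma$. Put
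$$L(K)=\langle\gamma,\ g_x: x\text{ a double point}\rangle,\qquad L(D)=\langle L(K),\ g_x:x\in X\rangle .$$
These are the images of the fundamental groups of the graphs underlying $K$ and $D$.

Call $K$ *filling* if $L(K)$ lies in no geometric subgroup. Call $K$ *reducible* if, after an isotopy, it has a diagram with $L(D)\ne\pi$.

The *filled neighbourhood* of $D$ is its regular neighbourhood together with all complementary discs. It is either all of a closed $\Sigma$, or an essential subsurface with group $L(D)$. Hence $L(D)$ is geometric whenever $L(D)\ne\pi$. On $\Sigma_h$ this happens exactly when $D$ has genus less than $h$.

If $H\supset L(K)$, the chosen lift closes up to a singular knot $K_H$ over $S_H$ with the same double points. Its diagram is obtained from $D$ by making virtual all crossings outside
$$X_H=\{x\in X:g_x\in H\}.$$
Isotopies and homotopies of $K$ lift to isotopies and homotopies of $K_H$.

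If $H$ is also geometric, put $K^H=(j_H\times\mathrm{id})(K_H)$. This is a reducible knot over $\Sigma$, homotopic to $K$. If $H\not\supset L(K)$, set $K_H=K^H=0$.

**Lemma 5.** *Fix $D$ and its lift. For geometric $H\supset L(K)$, the isotopy class of $K^H$ depends only on $X_H$. If $X_H=X$, it is the class of $K$.*

*Proof.* Put $H_0=\langle L(K),g_x:x\in X_H\rangle$. The filled neighbourhood of the diagram of $K_H$ is essential in $S_H$ and has group $H_0$. It therefore lifts homeomorphically to the filled neighbourhood $N_0$ of the diagram of $K_{H_0}$.

So $K^H$ is the image of $K_{H_0}$ under an embedding $N_0\to\Sigma$ homotopic to the covering map. By (S2) its isotopy class is determined by $H_0$, and hence by $X_H$. If $X_H=X$, the same description applies to $K$, using the filled neighbourhood of $D$. ∎

### Inclusion–exclusion

Call a finite list $H_1,\dots,H_k$ of geometric subgroups *adequate* for $D$ if, for each geometric $H\supset L(K)$, some $i$ satisfies $H_i\supset L(K)$ and $X_H\subset X_{H_i}$. Adequate lists exist because $X$ is finite. With $H_J=\bigcap_{i\in J}H_i$, define
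$$Q(K)=\sum_{\emptyset\ne J\subset\{1,\dots,k\}}(-1)^{|J|+1}K^{H_J}.\tag{2}$$

**Proposition 6.** *Formula (2) defines an operator on integer combinations of isotopy classes of singular knots over $\Sigma$, parametrized or not. It has the following properties.*

1. *It commutes with diffeomorphisms of $\Sigma$, with reparametrization, and with each $\partial_x$.*
2. *If $K$ is reducible, then $Q(K)=K$.*
3. *If $K$ is filling, then $Q(K)=0$. Otherwise $Q(K)$ is a combination of reducible knots homotopic to $K$, with coefficient sum $1$.*

*Proof.* Append a geometric subgroup $H_{k+1}$ to an adequate list. If it does not contain $L(K)$, all new terms are zero. Otherwise choose $i\le k$ with $H_i\supset L(K)$ and $X_{H_{k+1}}\subset X_{H_i}$. For $J\ni k+1$, adding or removing $i$ changes neither $X_{H_J}$ nor whether $H_J$ contains $L(K)$. By Lemma 5 the new terms cancel in pairs.

Comparing two adequate lists with their concatenation shows that (2) is independent of the list. Changing the lift conjugates all the data. For isotopy invariance, lift the isotopy and use a list adequate at both ends. The two sums then agree term by term.

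Equivariance is clear. For each geometric $H$ we have $(\partial_xK)^H=\partial_x(K^H)$. The only case needing comment is $H\supset L(K_\pm)$ with $g_x\notin H$. There the crossing $x$ does not lift, so both sides vanish. A list adequate for $K$, $K_+$ and $K_-$ now gives property 1.

For property 2, use the one-element list $L(D)$. For property 3, use the empty list if $K$ is filling, and otherwise a list of subgroups containing $L(K)$. ∎

Now take $\Sigma=\Sigma_h$ and put
$$P_h(K)=\sum_{J\ne\emptyset}(-1)^{|J|+1}[K_{H_J}]\ \in\ \mathbb Z\mathcal K_m^{h-1}.$$
By (S1), each $S_{H_J}$ embeds in $\Sigma_{h-1}$. The proof above therefore shows that $P_h$ is well defined, is invariant under isotopies and diffeomorphisms, and commutes with $\partial_x$. Its image in $\mathbb Z\mathcal H_m^{h-1}$ is homotopy invariant, since homotopies lift. Also $P_h(K)$ and $Q(K)$ have the same image in $\mathbb Z\mathcal K_m$.

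A diagram of genus $h$ has only one drawing on $\Sigma_h$ up to diffeomorphism. For a diagram $D$ of smaller genus, every drawing has $L(D)\ne\pi$ and gives $P_h=[D]$. Hence $P_h$ defines maps
$$\mathbb Z\mathcal K_m^h\to\mathbb Z\mathcal K_m^{h-1},\qquad \mathbb Z\mathcal H_m^h\to\mathbb Z\mathcal H_m^{h-1},$$
which are left inverse to the natural maps.

We may thus regard $\mathcal K^h_m$ and $\mathcal H_m^h$ as subsets of $\mathcal K_m$ and $\mathcal H_m$. (For $\mathcal K_0$ this recovers Kuperberg's uniqueness of minimal genus representatives [Kup].) For $K\in\mathcal K_m^{h'}$ with $h'\ge h$, put
$$\Pi_hK=P_{h+1}P_{h+2}\cdots P_{h'}K .$$
This is independent of $h'$. It defines a retraction $\mathbb Z\mathcal K_m\to\mathbb Z\mathcal K_m^h$ that commutes with $\operatorname{res}$ and descends to flat classes.

**Proof of Theorem 3.** Since $\Pi_0\operatorname{res}K=\operatorname{res}\Pi_0K$, the retraction $\Pi_0$ preserves the filtrations. The extension of a classical invariant $v$ is $v\circ\Pi_0$. ∎

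## 4. Integration

**Theorem 7.** *Let $W$ be a rational vector space and $m\ge0$. Suppose that $f:\mathcal K_{m+1}\to W$ kills all relators, and that $f(\partial_xK)=f(\partial_yK)$ for all $K\in\mathcal K_{m+2}$ and all double points $x,y$. Then $f$ has a primitive: a function $g:\mathcal K_m\to W$ with $g(\partial_xK)=f(K)$ for all $K\in\mathcal K_{m+1}$ and all $x$.*

*Proof.* **Step 1: a fixed manifold.** This step follows the method of [St, Lin, Kal]. Let $M$ be $\mathbb R^3$ or $\Sigma_h\times\mathbb R$ with $h\ge1$. We treat each chord diagram separately. Represent it by $m$ pairs among $2m$ equally spaced points on the circle. Let $\Gamma$ be the graph obtained by identifying paired points, and let $C$ be the finite group of rotations preserving the pairing (trivial if $m=0$).

Let $\mathcal M$ be the space of smooth loops in $M$ that identify paired points and have independent tangents at each pair. Let $\Delta\subset\mathcal M$ consist of the loops that are not $m$-singular knots. The isotopy classes with this chord diagram form the set $\pi_0(\mathcal M\setminus\Delta)/C$.

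A generic path in $\mathcal M$ meets $\Delta$ in finitely many $(m+1)$-singular knots. Let $\chi$ of the path be the signed sum of their $f$-values. A generic two-parameter family meets three further strata, each in finitely many points:

* loops with two extra double points;
* loops with a point of zero derivative;
* loops with a third branch through a prescribed double point.

On a small circle around such a point, $\chi$ equals, up to sign, $f(\partial_xK)-f(\partial_yK)$, the value of $f$ on a 1T relator, or its value on a 4T relator, respectively. All of these vanish. So $\chi$ defines a homomorphism $H_1(\mathcal M)\to W$.

We claim that it is zero. The manifold $M$ is parallelizable, and the tangents at the double points can be prescribed freely. Hence $\mathcal M$ is weakly equivalent to $\operatorname{Map}(\Gamma,M)\times SO(3)^m$. The second factor has finite fundamental group, which $\chi$ kills. Since $M$ is aspherical, following a base point of $\Gamma$ identifies $\pi_1(\operatorname{Map}(\Gamma,M),K)$ with the centralizer of $L(K)$.

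As $\chi$ vanishes on isotopies, it suffices to realize this centralizer by loops of isotopies, at one knot $K$ in each component.

* If $M=\mathbb R^3$, or if $h\ge2$ and $L(K)$ is not cyclic, the centralizer is trivial.
* If $h=1$, use translations of the torus.
* If $h\ge2$ and $L(K)=1$, choose $K$ in a small ball and carry the ball around loops in $M$.
* If $h\ge2$ and $L(K)$ is infinite cyclic, the centralizer is a cyclic group $\langle u\rangle\supset L(K)$. Choose $K$ inside an embedded solid torus whose core represents $u$, and rotate the solid torus along its core.

Thus $\chi=0$. On each component of $\mathcal M$ there is therefore a function $\Phi$, locally constant off $\Delta$, that jumps by $f$ across $\Delta$. It is unique up to a constant.

**Step 2: filling components have finite stabilizers.** Let $h\ge1$ and let $\Lambda=\operatorname{Mod}(\Sigma_h)\times C$. This group acts on $\pi_0(\mathcal M\setminus\Delta)$ and on $\pi_0\mathcal M$, preserving the jumps.

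Suppose that $K$ is filling, and let $l_1,\dots,l_k$ generate $L(K)$. Suppose that each $l_i$ and each $l_il_j$ could be homotoped off one essential simple closed curve $c$. Each would then fix a vertex of the tree dual to the preimage of $c$ in $\tilde\Sigma$. By Serre's lemma [Se, §I.6.5], $L(K)$ would fix a vertex, and so would lie in a geometric subgroup. This is a contradiction.

Hence the finitely many curves $l_i$, $l_il_j$ fill $\Sigma_h$, and only finitely many mapping classes fix all their homotopy classes. A mapping class that preserves the component of $K$ fixes the conjugacy class of every element of $L(K)$. Since $C$ is finite, this component has finite stabilizer in $\Lambda$.

**Step 3: induction on genus.** We construct compatible functions $g_h:\mathcal K_m^h\to W$ with $g_h(\partial_xK)=f(K)$ for all $(m+1)$-singular $K$ over $\Sigma_h$. For $h=0$, take $M=\mathbb R^3$ and average $\Phi$ over $C$.

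Let $h\ge1$. In each $\Lambda$-orbit of filling components choose one component, average $\Phi$ over its finite stabilizer, and transport the result to the rest of the orbit. On the other components choose $\Phi$ arbitrarily. Put
$$\Psi=\Phi\circ(1-Q).$$

This function is $\Lambda$-invariant. On filling components it equals $\Phi$. On any other component, $\Phi\circ\lambda-\Phi$ is constant for each $\lambda\in\Lambda$. By Proposition 6, $1-Q$ commutes with $\lambda$ and kills this constant.

Moreover, $\Psi$ vanishes on reducible knots, and hence on every drawing of a diagram of genus less than $h$. So $\Psi$ is a function on $\mathcal K_m^h$ that vanishes on $\mathcal K_m^{h-1}$. Since $Q$ commutes with $\partial_x$,
$$\Psi(\partial_xK)=f(K)-f(QK)=f(K)-f(P_hK).$$

Put $g_h=\Psi+g_{h-1}\circ P_h$. It extends $g_{h-1}$, and
$$g_h(\partial_xK)=f(K)-f(P_hK)+g_{h-1}(\partial_xP_hK)=f(K).$$
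The functions $g_h$ together define $g$. ∎

## 5. Proof of Theorem 1

Make all the choices in §2, and let $q:T_n\to T_n/R_n$ be the quotient map. By descending induction we construct functions $f_m:\mathcal K_m\to T_n/R_n$ that kill all relators and satisfy
$$f_m(\partial_xK)=f_{m+1}(K),\qquad f_m=q\circ e,\qquad f_m(r(\alpha))=q(\alpha)\qquad(m\le n).$$
Start with $f_m=0$ for $m>n$.

Given $f_{m+1}$, we have $f_{m+1}(\partial_xK)=f_{m+2}(K)$ for every $x$. So Theorem 7 applies and provides a primitive $g$. Put
$$f_m(K)=g(K)-g(r(\bar K))+q(\bar K).$$
This differs from $g$ by a function of the flat class, so it is again a primitive. It has the required values on representatives. Summing its jumps along the chosen homotopy gives $f_m=q\circ e$, by (1).

A crossing change in a configuration changes its relator $\rho$ by $\pm\partial_x\rho'$, where $\rho'$ is a relator with one more double point. Since $f_m(\partial_x\rho')=f_{m+1}(\rho')=0$, the value $f_m(\rho)$ is constant on each homotopy class of configurations. It is zero on the chosen configuration, by the definition of $R_n$. Thus $f_m$ kills all relators, and the induction is complete.

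It follows that $\mathbf G_n=f_0$ has derivatives $f_m$, and so has degree at most $n$. Define
$$\psi:T_n\to\mathbb Q\mathcal K_0/\mathcal F_{n+1},\qquad \psi(\alpha)=\operatorname{res}r(\alpha).$$
Descending induction in (1) gives $\psi(e(K))=\operatorname{res}K$. Hence $\psi$ kills $R_n$, and $\psi\circ\mathbf G_n$ is the identity. In the other direction,
$$\mathbf G_n(\psi(\alpha))=f_m(r(\alpha))=q(\alpha).$$

So $\psi$ and $\mathbf G_n$ induce inverse isomorphisms. In particular, $R_n=\ker\psi$ and $\mathbf G_n$ depend only on $r$. The remaining assertions follow because $V^*=V\circ\psi$. ∎

## 6. Proof of Theorem 2(a)

Put $Z_0(K)=\bar K$. For $n\ge1$ let $w:\mathcal K_n\to\mathcal A_n$ be given by $w(K)=\bar K$. Theorem 7 provides a primitive $g$ of $w$.

Let $K\in\mathcal K_{n-1}$ have diagram $D$. Let $K^*$ be its reflection in the $\mathbb R$ factor, and let $D_x$ be $D$ with the crossing $x$ made singular. Switching the crossings one at a time gives
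$$f(K):=\tfrac12\bigl(g(K)-g(K^*)\bigr)=\tfrac12\sum_{x}\operatorname{sign}(x)\,w(D_x).\tag{3}$$
The right side shows that $f$ is also a primitive of $w$. Formula (3) is the virtual form of Willerton's half-integration [W]. For $n=1$ it is the image of $\frac12\mathbf G$, and we set $Z_1=f$.

For $n\geq2$ we claim that $f$ kills relators. If $D$ has a singular kink, so does every $D_x$. This settles 1T.

For 4T, isotope the configuration so that $a,b,t$ are locally straight, with directions $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$. The last coordinate is the height. Each crossing away from the triple point contributes a multiple of the value of $w$ on a 4T relator, which is zero.

Near the triple point each of the four knots has exactly one crossing. For $\sigma=\pm1$, its sign is $-\sigma$ in $K_a^\sigma$ and $\sigma$ in $K_b^\sigma$. The knots $K_a^\sigma$ and $K_b^{-\sigma}$ have the same projection, so making this crossing singular gives the same flat class $Y_\sigma$. The total local contribution is
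$$\tfrac12\sum_\sigma\bigl(\sigma\cdot(-\sigma)\,Y_\sigma+\sigma\cdot\sigma\,Y_{-\sigma}\bigr)=0 .$$

So Theorem 7 gives a primitive of $f$. For $n=2$ this is $Z_2$. If it is normalized to vanish on the representatives $r(\alpha)$, then explicitly
$$Z_2(K)=\tfrac12\sum_i\varepsilon_i\sum_{x}\operatorname{sign}(x)\,\overline{(D_i)_x},$$
where $D_i$ is a diagram of the knot $K_i$ in (1).

For $n=3$ the primitive is a function $u$ on $\mathcal K_1$, where there are no 4T relators. For $K\in\mathcal K_0$, let $\kappa K$ be $K$ with a singular kink inserted. The kink can slide along and rotate about the knot, so $\kappa K$ is well defined. Since $f$ kills 1T relators, $u(\kappa K)$ depends only on $\bar K$. Hence
$$u'(K)=u(K)-u(\kappa K_+)\qquad(K\in\mathcal K_1)$$
is still a primitive of $f$, and it kills 1T relators. One more application of Theorem 7 gives $Z_3$.

In each case $Z_n$ has degree at most $n$ and induces a left inverse to the surjection $\mathcal A_n\to\mathcal F_n/\mathcal F_{n+1}$. So $(Z_0,\dots,Z_3)$ is an isomorphism on associated graded spaces, and therefore an isomorphism. ∎

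## 7. Proof of Theorem 2(b)

We use the following published result ([AMR]; in this unframed rational form, [Lie, Theorem 1]). For the disc it is Kontsevich's theorem.

> Let $S$ be the interior of a compact surface with nonempty boundary. Suppose that a function on homotopy classes of $n$-singular knots over $S$ takes values in a rational vector space and kills the 1T and 4T relators. Then it is the $n$th derivative of an isotopy invariant of knots over $S$.

### Types

Let $\alpha\in\mathcal H_n^h\setminus\mathcal H_n^{h-1}$, with $h\geq1$. Every representative $K$ over $\Sigma_h$ is filling, since otherwise it is homotopic to some $K^H$, which has a diagram of smaller genus.

Any two such representatives are equivalent in $\mathcal H_n^h$, by §3. All diagrams in this equivalence class have genus exactly $h$, and so have unique drawings. Thus $K$ is unique up to homotopy and diffeomorphism, and the type of $\alpha$ is well defined. Conversely, a filling knot over $\Sigma_h$ has $P_hK=0$, so its flat class has minimal genus $h$.

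The four terms of a 4T relator have the same group $L$, namely the image of the fundamental group of the configuration. If $L$ lies in a geometric subgroup $H$, lift the configuration to $S_H$. This lowers the genus and preserves the four flat classes. Repeating, we reach genus zero or a filling configuration. So the four terms have the same type, and
$$\mathcal A_n=\bigoplus_\tau\mathcal A_n(\tau).$$
Let $w_\tau:\mathcal K_n\to\mathcal A_n(\tau)$ send $K$ to the $\tau$-component of $\bar K$.

### An invariant on the cover

Let $\tau=(\Sigma_h,L)$ be rigid. Filling subgroups of $\mathbb Z^2$ have finite index, so $h\ge2$. Then $S=S_L$ is a noncompact hyperbolic surface of the kind allowed in §3.

For an $n$-singular knot $K$ over $S$ with $L(K)=L$, let $w_S(K)$ be the value of $w_\tau$ on a generic perturbation of its image over $\Sigma_h$, keeping the $n$ double points. If $L(K)\neq L$, put $w_S(K)=0$. This function is homotopy invariant and kills relators. So $w_S=v^{(n)}$ for some invariant $v$ of knots over $S$.

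Replace $v$ by $v\circ(1-Q)$, where $Q$ is the operator for $S$. Since $w_S$ vanishes on reducible knots, Proposition 6 shows that the $n$th derivative is unchanged. Now $v$ vanishes on reducible knots.

The diffeomorphisms of $S$ that cover diffeomorphisms of $\Sigma_h$ form a finite group up to isotopy. Indeed, finitely many mapping classes of $\Sigma_h$ occur, by rigidity. The deck group of $S\to\Sigma_h$ is also finite, since it acts properly discontinuously on the compact convex core. These diffeomorphisms preserve $w_S$ and reducibility. After averaging, we may assume that they preserve $v$.

### Descending to virtual knots

Let $\mathcal O$ be the orbit of $L$ under the automorphisms of $\pi=\pi_1\Sigma_h$ induced by lifts of diffeomorphisms. For $H\in\mathcal O$, transport $v$ to an invariant $v_H$ over $S_H$. By the averaging, $v_H$ does not depend on the lift used. For a knot $K$ over $\Sigma_h$, put
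$$z_\tau(K)=\sum_{H\in\mathcal O,\ \gamma\in H}v_H(K_H).\tag{4}$$

A term can be nonzero only if $K_H$ is not reducible, which forces $H=\langle\gamma,g_x:x\in X_H\rangle$. There are finitely many such subgroups, so the sum is finite. It is independent of the lift of $K$, and is invariant under isotopies and diffeomorphisms.

If $L(D)$ is geometric, it contains no member of $\mathcal O$, so $z_\tau(K)=0$. Thus $z_\tau$ is a function on $\mathcal K_0^h$ that vanishes on $\mathcal K_0^{h-1}$.

Let $K$ be $n$-singular over $\Sigma_h$. In $z_\tau(\operatorname{res}K)$, the terms with $H\not\supset L(K)$ cancel. The others give $v_H^{(n)}(K_H)$, which vanishes unless $H=L(K)$. Therefore
$$z_\tau^{(n)}=w_\tau\quad\text{on }\mathcal K_n^h.\tag{5}$$
For the classical type, Kontsevich's theorem gives a function $z_\tau$ satisfying (5) with $h=0$.

In both cases put $Z_\tau=z_\tau\circ\Pi_h$. Then $Z_\tau^{(n)}(K)=w_\tau(\Pi_hK)$, which depends only on $\bar K$. Evaluate it on a representative of minimal genus $h'$.

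* If $h'\le h$, then $\Pi_hK=K$.
* If $h'>h$, then $K$ is filling, so $\Pi_hK=0$. Also $w_\tau(K)=0$.

Hence $Z_\tau^{(n)}=w_\tau$ on all of $\mathcal K_n$.

Finally, let $Z_n'=\sum_\tau Z_\tau$, summed over the classical and rigid types. This sum is finite on each knot $K$. Types of genus larger than that of $K$ contribute zero. In each remaining genus $h\geq1$, the finitely many diagrams in $\Pi_hK$ admit only finitely many subgroups that can contribute to (4). So $Z'_n$ is defined, and it has the required derivative. ∎
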